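\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\T}{\otimes}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
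\newcommand{\cP}{\mathcal P}
\newcommand{\Fl}{\mathcal F}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hGr}{\widehat{\mathrm{Gr}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Double flag varieties of type $E_8$]
{Double flag varieties of type $E_8$: PBW degeneration and failure of the BW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PBW filtration on an irreducible $\g$-module $V_\la$ generates a $\g$-invariant
filtration on $V_\la\T V_\mu$, whose associated graded space is the fusion product
$V_\la*V_\mu$. Geometrically, this is the PBW degeneration of the flag variety
performed at a moving base point. We prove that in type $E_8$ it has no projective
model serving all weights. The algebra $\bigoplus (V_\la*V_\mu)^*$ is not finitely
generated, the blow-up of $G/B\times G/B$ along the diagonal is not a Mori dream
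space, and no Borel--Weil type theorem holds for the modules $V_\la*V_\mu$. All three
statements follow from a stronger one: the graded tensor product multiplicities are
not piecewise quasi-polynomial. The obstruction comes from elliptic quintic curves.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g=\fb\oplus\fn^-$ be a simple complex Lie algebra, $G\supset B\supset T$ the
simply connected group with its Borel subgroup and maximal torus, and $\Fl=G/B$. An
irreducible module $V_\la$ carries the PBW filtration $U(\fn^-)_{\le k}v_\la$, with
associated graded module $V_\la^a$ (see \cite{FFoL}, \cite{Fe}). For $G=SL_n$, Feigin
and Finkelberg \cite{FF} realized all the duals $(V_\la^a)^*$ as spaces of sections of
line bundles without higher cohomology on a single projective degeneration of $\Fl$.
They deduced a fixed point formula for the $q$-characters, and they asked for such a
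picture for every simple group. The symplectic case is treated in \cite{FFiL}.

The PBW filtration is dual to the order of vanishing at the base point of $\Fl$. We
study the $G$-equivariant form of the problem, in which this point is allowed to move.
One then filters sections on $\Fl\times\Fl$ by the order of vanishing along the
diagonal. The dual filtration is
\[
M_k=U(\g)\bigl(U(\fn^-)_{\le k}v_\la\T v_\mu\bigr)\subset V_\la\T V_\mu ,
\]
and its associated graded space is the fusion product $V_\la*V_\mu$ of B.~Feigin and
Loktev \cite{FL}. Since there are only two factors, it involves no evaluation
parameters. Let $N_{\la,\mu}^\ka(k)$ be the multiplicity of $V_\ka$ in $M_k/M_{k-1}$.
These numbers form the $q$-character of the PBW filtration on
$V_\la/\sum_i f_i^{\mu_i+1}V_\la$. For $\mu$ large they give the $q$-character of
$V_\la^a$ itself (Remark \ref{PRV}).

The analogue of the coordinate ring of the degenerate flag variety is
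\[
\bA=\bigoplus_{\la,\mu}(V_\la*V_\mu)^* .
\]
We number the nodes of $E_8$ as in Bourbaki, so that $4$ is the trivalent node and $5$
is its neighbor on the long arm. Let $P_{4,5}$ be the standard parabolic subgroup
whose characters are spanned by $\om_4$ and $\om_5$.

\begin{thm}\label{th1}
In type $E_8$ the algebra $\bA$ is not finitely generated. For every standard
parabolic subgroup $P\subset P_{4,5}$, and in particular for $P=B$, the blow-up of
$G/P\times G/P$ along the diagonal is not a Mori dream space.
\end{thm}

One could still hope to realize the modules on some other scheme, possibly reducible
or non-reduced, and with no regard to the multiplication. This is impossible already
at the level of characters. Below $\bC^*$ acts on a fusion product through its grading.

\begin{thm}\label{th2}
Let $G$ be of type $E_8$. Let $Z$ be a projective scheme with an action of
$T\times\bC^*$ and an ample equivariant line bundle, and let $\cL_1,\cL_2,\cL_3$ be any
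equivariant line bundles on $Z$. Then the equality of characters
\[
\sum_{i\ge0}(-1)^i\,\mathrm{ch}\,H^i(Z,\cL_1^a\T\cL_2^b\T\cL_3^c)
=\mathrm{ch}\,(V_{a\om_4+b\om_5}*V_{c\om_5})^*
\]
fails for some $a,b,c\ge0$.
\end{thm}

The ungraded multiplicities $\sum_kN^\ka_{\la,\mu}(k)$ count lattice points of
polytopes in all types \cite{BZ}, so they are piecewise quasi-polynomial (Definition
\ref{pqp}). For $\g$ of rank two the graded multiplicities have a polytopal
description as well \cite{BK}. Theorems \ref{th1} and \ref{th2} are consequences of
the following result.

\begin{thm}\label{th3}
In type $E_8$ the function
$(a,b,c,\ka,k)\mapsto N^\ka_{a\om_4+b\om_5,\,c\om_5}(k)$ is not piecewise
quasi-polynomial.
\end{thm}

In particular, the graded multiplicities cannot be counted, even with signs, by the
lattice points of finitely many rational polytopes depending linearly on the
parameters.

The proof goes as follows. For the grading of $E_8$ given by the fifth node, the
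component of degree $-1$ is $\Hom(\bC^4,\bigwedge^2\bC^5)$. An extreme part of $\bA$
is described by polynomials on this space and on the Grassmannian $\Gr(2,5)$. Four
general bivectors and a point of $\Gr(2,5)$ span a $\bP^4$, which meets $\Gr(2,5)$ in
an elliptic quintic $C$. We show that the graded multiplicities determine the volume
function on a space of divisors of a fourfold containing $C\times C$. The nef cone of
$C\times C$ is round, and this forces the volume to be non-polynomial along an arc of
a conic.

The filtration by order along the diagonal goes back to Wahl \cite{Wa}. The blow-up of
the diagonal is the subject of the Frobenius splitting conjecture of \cite{LMP}, which
was proved in types $A$ and $C$ in \cite{LT}, \cite{Th} and related to the PBW
filtration by Hague \cite{H}. For the link between fusion products and PBW filtrations
see \cite{Fo} and the recent preprint \cite{DFA} on the dual fusion algebra. The idea
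of producing pathologies from the round nef cone of $C\times C$ is due to Cutkosky
\cite{C}, and it was applied to volumes in \cite{BKS}. The five points of $\bP^3$
attached to four bivectors are familiar from the theory of quintic rings \cite{WY},
\cite{Bh}.

Our argument needs $\mu$ to be comparable with $\la$. It does not decide whether the
limiting algebra $\bigoplus_\la(V_\la^a)^*$, which corresponds to a fixed base point,
is finitely generated in type $E_8$. Nor does it apply to the other exceptional types.

The paper has five sections.\\
Section $1$ contains the definitions and the facts on quasi-polynomials that we use.\\
Section $2$ describes a part of the fusion products in terms of linear algebra.\\
Section $3$ identifies this part with sections on a family of fourfolds.\\
Section $4$ studies the volume function of these fourfolds.\\
Section $5$ contains the proofs of the three theorems.

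\section{Definitions and notations}
\subsection{Fusion products}
We write $\al_i$, $\om_i$, $s_i$ for the simple roots, fundamental weights and simple
reflections, and $f_i\in\fn^-$ for the Chevalley generators. The group of $\fn^-$ is
$N^-$. For a dominant weight $\la=\sum\la_i\om_i$ let $v_\la\in V_\la$ be a highest
weight vector and let $\cL_\la$ be the line bundle with $H^0(\Fl,\cL_\la)=V_\la^*$. In
the definition of $M_k$ the algebra $U(\g)$ acts diagonally, and $M_{-1}=0$. We set
$N^\ka_{\la,\mu}(k)=0$ unless $\la,\mu,\ka$ are dominant and $k\ge0$.

For $\sigma\in V_\la^*\T V_\mu^*=H^0(\Fl\times\Fl,\cL_\la\boxtimes\cL_\mu)$ let
$\ord\sigma$ be the order of vanishing along the diagonal. It is the minimum over
$x\in\Fl$ of the order of $\sigma(\cdot,x)$ at $x$, and the minimum is attained at a
general $x$.

\begin{lem}\label{order}
A section $\sigma$ annihilates $M_{k-1}$ if and only if $\ord\sigma\ge k$.
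\end{lem}
\begin{proof}
An element of $V_\la^*$ annihilates $U(\fn^-)_{\le k-1}v_\la$ if and only if the
corresponding function on $N^-$ vanishes to order at least $k$ at the identity. The
space $M_{k-1}$ is spanned by the $G$-translates of
$U(\fn^-)_{\le k-1}v_\la\T v_\mu$, and $G$ is transitive on the diagonal.
\end{proof}

Thus $\bA$ is the associated graded algebra of $\bigoplus V_\la^*\T V_\mu^*$ with
respect to $\ord$. Equivalently, it is the quotient of the Cox ring of the blow-up of
the diagonal by the equation of the exceptional divisor. Recall that the Cox ring of a
Mori dream space is finitely generated \cite{HK}.

\begin{rem}\label{PRV}
The map $v\mapsto v\T v_\mu$ identifies $V_\la/\sum_if_i^{\mu_i+1}V_\la$ with the
$\fn^-$-coinvariants of $V_\la\T V_\mu$. The PBW filtration is $\fb$-stable, so
$M_k=U(\fn^-)(U(\fn^-)_{\le k}v_\la\T v_\mu)$. Hence the coinvariants of $M_k$ are the
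image of $U(\fn^-)_{\le k}v_\la$. In particular, if all $\mu_i$ are large, then
$N^\ka_{\la,\mu}(k)$ is the multiplicity of the weight $\ka-\mu$ in the degree $k$ part
of $V_\la^a$.
\end{rem}

\subsection{Piecewise quasi-polynomials}
\begin{dfn}\label{pqp}
A function $\bZ^n\to\bQ$ is \emph{piecewise quasi-polynomial} (PQP) if there exist a
finite arrangement of rational affine hyperplanes in $\bR^n$ and an integer $N>0$ such
that the function is given by a polynomial on the intersection of each relatively open
face of the arrangement with each coset of $N\bZ^n$.
\end{dfn}

This class is closed under sums, products and integral affine substitutions. We also
use the following known fact.

\begin{prop}[\cite{S}, \cite{Wo}]\label{sum}
Let $\Gamma\subset\bR^n\times\bR^l$ be a rational polyhedron whose fibers $\Gamma_x$,
$x\in\bR^n$, are bounded. Then $x\mapsto\#(\Gamma_x\cap\bZ^l)$ is PQP.
\end{prop}

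It follows that $x\mapsto\sum_{y\in\Gamma_x\cap\bZ^l}\psi(x,y)$ is PQP for every PQP
function $\psi$. Indeed, after splitting the sum according to faces, cosets and signs
of coordinates, one may assume that $\psi$ is a monomial in non-negative coordinates.
Such a monomial counts the lattice points of a box.

The volume of a Cartier divisor $D$ on a projective variety $Y$ of dimension $n$ is
$\vol(D)=\lim n!\,h^0(Y,kD)/k^n$. It extends to a continuous homogeneous function of
the real numerical class. It is preserved by birational pull-back, it does not decrease
when an effective divisor is added, and it equals $D^n$ for nef $D$ (see
\cite[Section 2.2.C]{L}).

\begin{lem}\label{volpoly}
Let $D_1,\dots,D_l$ be Cartier divisors on $Y$ such that
$x\mapsto h^0(Y,\sum x_iD_i)$ is PQP. Then there are finitely many linear hyperplanes
in $\bR^l$ such that $\vol(\sum x_iD_i)$ is a polynomial on each connected component
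of their complement.
\end{lem}
\begin{proof}
Take the linear hyperplanes parallel to those of Definition \ref{pqp}, and fix a
component $\Omega$ of the complement. There is a single face of the affine arrangement
that contains $kx$ for each $x\in\Omega$ and all $k$ large enough. So there is a
polynomial $p$ with $h^0(Y,k\sum x_iD_i)=p(kx)$ for integral $x\in\Omega$ and large $k$
divisible by $N$. The left hand side is $O(k^n)$, hence $\deg p\le n$. The volume on
$\Omega$ is $n!$ times the degree $n$ part of $p$.
\end{proof}

\section{Reduction to linear algebra}
From now on $G$ is of type $E_8$ and
\[
\la=a\om_4+b\om_5,\qquad \mu=c\om_5 .
\]
Let $\g=\bigoplus_{j=-5}^5\g_j$ be the grading by the coefficient of $\al_5$. Let $P_5$
and $U$ be the subgroups with Lie algebras $\g_{\ge0}$ and $\g_{<0}$. Removing the
fifth node leaves the chains $2,4,3,1$ and $6,7,8$. So the derived group of the Levi
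subgroup of $P_5$ is
\[
L=SL_5\times SL(A),\qquad A=\bC^4 .
\]
We choose the identification so that $\Lambda=\bigwedge^2\bC^5$ has highest weight
$\om_4$ and $A^*$ has highest weight $\om_6$. The $L$-module generated by $v_{\om_4}$
is $\Lambda$. The $L$-module $\g_{-1}$ is irreducible with highest weight vector
$f_5$, and $-\al_5$ restricts to $\om_4+\om_6$. Therefore
\[
\g_{-1}=\Lambda\T A^*=\Hom(A,\Lambda),\qquad f_5=v_{\om_4}\T\phi_0
\]
for a highest weight vector $\phi_0\in A^*$. Let $\Gr=\Gr(2,5)\subset\bP(\Lambda)$ and
let $\hGr\subset\Lambda$ be the cone of decomposable bivectors.

For a regular function $f(X,z)$ on $\Hom(A,\Lambda)\times\hGr$ put
\begin{align*}
\deg_1f&=\max\ \deg_t f(X+t\,z\T\phi,\,z),\\
\deg_2f&=\max\ \deg_t f(X+t\,z'\T\phi,\,z).
\end{align*}
The maxima are taken over all $X$, all $z,z'\in\hGr$ and all $\phi\in A^*$.

\begin{dfn}
$R_{a,b,c}(k)$ is the space of functions $f$, homogeneous of degree $k$ in $X$ and of
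degree $a$ in $z$, with $\deg_1f\le b$ and $\deg_2f\le c$.
\end{dfn}

Let $V^L_\ka$ be the irreducible $L$-module whose highest weight is the restriction of
$\ka$. Let $K(\la,\mu,k)$ be the set of dominant weights $\ka=\la+\mu-\sum n_i\al_i$
with all $n_i\in\bZ_{\ge0}$ and $n_5=k$.

\begin{prop}\label{face}
There is an isomorphism of $L$-modules
\[
R_{a,b,c}(k)\simeq\bigoplus_{\ka\in K(\la,\mu,k)}
\bigl((V^L_\ka)^*\bigr)^{\oplus N^\ka_{\la,\mu}(k)} .
\]
\end{prop}
\begin{proof}
We view $V_\la^*\T V_\mu^*$ as a space of sections on $G/P_{4,5}\times G/P_5$ and
first describe its invariants under the diagonal action of $U$.

The big cell of $G/P_5$ is $U$, and its preimage in $G/P_{4,5}$ is $U\times\Gr$. For
$l\in L$ the vector $lv_\la$ depends only on $z=lv_{\om_4}\in\hGr$, and $lv_\mu=v_\mu$.
So the $U$-invariant sections over $(U\times\Gr)\times U$ correspond to the regular
functions $f(u,z)$ on $U\times\hGr$ of degree $a$ in $z$, by the rule
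\begin{equation}\label{triv}
\sigma(u_1lv_\la\T u_2v_\mu)=f(u_2^{-1}u_1,\,lv_{\om_4}).
\end{equation}

The complement of $U\times\Gr$ in $G/P_{4,5}$ is an irreducible divisor, the closure
of the orbit $N^-s_5P_{4,5}/P_{4,5}$. The curves $t\mapsto ul\exp(tf_5)P_{4,5}$, with
$u\in U$ and $l\in L$, reach this divisor at $t=\infty$, and their endpoints
$uls_5P_{4,5}$ are dense in it. Hence $\sigma$ has no pole along the divisor if and
only if it has no pole on these curves. The vector $\exp(tf_5)v_\la$ has degree exactly
$b$ in $t$, so the condition reads
\begin{equation}\label{c1}
\deg_t f\bigl(u\exp(t\,\mathrm{Ad}_lf_5),\,lv_{\om_4}\bigr)\le b
\quad\text{for all } u,l .
\end{equation}
In the same way, $\sigma$ has no pole along the boundary of the second factor if and
only if
\begin{equation}\label{c2}
\deg_t f\bigl(\exp(-t\,\mathrm{Ad}_{l'}f_5)u,\,z\bigr)\le c
\quad\text{for all } u,l',z .
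\end{equation}
Thus $(V_\la^*\T V_\mu^*)^U$ is the space of functions $f$ satisfying \eqref{c1} and
\eqref{c2}. By \eqref{triv}, $\ord\sigma$ is the order of $f$ along $\{1\}\times\hGr$.

Use exponential coordinates on $U$, and give depth $j$ to the coordinates on
$\g_{-j}$. Up to a shift by $\la+\mu$, the depth is the grading by the central torus
of the Levi subgroup. For a summand $V_\ka^*\subset V_\la^*\T V_\mu^*$ we have
$(V_\ka^*)^U\simeq(V_\ka^L)^*$, and the depth of this space is the coefficient of
$\al_5$ in $\la+\mu-\ka$. By Lemma \ref{order} and complete reducibility, the right
hand side of the proposition is the space of $U$-invariant sections of depth $k$ and
order at least $k$, modulo those of order at least $k+1$.

A monomial of depth $k$ has degree at most $k$, with equality only when all its
variables are coordinates on $\g_{-1}$. Hence a non-zero section of depth $k$ has order
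at most $k$, and the order is $k$ exactly when $f$ factors through the homomorphism
$U\to U/[U,U]=\g_{-1}$. Since $\mathrm{Ad}_lf_5=lv_{\om_4}\T l\phi_0$, for such $f$ the
conditions \eqref{c1} and \eqref{c2} become $\deg_1f\le b$ and $\deg_2f\le c$.
\end{proof}

We now add an auxiliary vector $y\in A$. For integers $a,b,c,d,e$ put
\[
J_{a,b,c,d,e}=\bigl(R_{a,b,c}(4d+e)\T S^eA^*\bigr)^{SL(A)} .
\]
This is the space of $SL(A)$-invariant functions $f(X,z,y)$ of degrees $4d+e$, $a$, $e$
in the three arguments with $\deg_1f\le b$ and $\deg_2f\le c$. It is zero if one of
$a,b,c,e$ is negative.

\begin{cor}\label{JPQP}
If the function of Theorem \ref{th3} is PQP, then so is $\dim J_{a,b,c,d,e}$.
\end{cor}
\begin{proof}
By Proposition \ref{face}, $\dim J_{a,b,c,d,e}$ is the sum of the numbers
$N^\ka_{\la,\mu}(4d+e)\,\delta(\ka)$ over $\ka\in K(\la,\mu,4d+e)$ with $\ka_6=e$ and
$\ka_7=\ka_8=0$. Here $\delta$ is the Weyl dimension polynomial of $SL_5$. The range of
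summation is the set of lattice points in a bounded fiber of a rational polyhedron, so
the remark after Proposition \ref{sum} applies.
\end{proof}

\section{A family of fourfolds}
\subsection{The total space}
Let $\cB$ be the variety of flags $W\subset\Pi\subset\Lambda$ with $\dim W=4$ and
$\dim\Pi=5$. Put $\cO_\cB(i,j)=(\det W^*)^i\T(\det\Pi^*)^j$.

\begin{dfn}
The variety $\cP$ consists of the collections $(W,\Pi,[z],[\bar w])$, where
$(W,\Pi)\in\cB$, $[z]\in\Gr\cap\bP(\Pi)$ and $[\bar w]\in\bP(\Pi/\bC z)$.
\end{dfn}

Choosing first $z$, then $\Pi$, and then $W$ and $\bar w$, we see that $\cP$ is a tower
of Grassmann bundles. In particular, it is smooth, irreducible and projective. Let
$\pi:\cP\to\cB$ be the projection. Let $H$ and $h$ be the classes of the duals of the
tautological line bundles $\bC z$ and $\bC\bar w$.

If $z\notin W$, then $\bar w$ has a unique representative $w\in W$. Let
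$\Sigma\subset\cP$ be the closure of the locus where $z\notin W$ and $w\in\hGr$. It is
irreducible, as one sees by choosing first $w$, then $W$, and then $z$. Let $\cI^{(m)}$
be the sheaf of functions vanishing to order at least $m$ at the generic point of
$\Sigma$. For $m\le0$ this is $\cO_\cP$.

\begin{prop}\label{sections}
For all integers $a,b,c,d,e$ one has
\[
J_{a,b,c,d,e}\simeq
H^0\bigl(\cP,\ \cO(rH+eh)\T\cI^{(m)}\T\pi^*\cO_\cB(i,j)\bigr),
\]
where $r=a+b-d$, $m=d+e-c$, $i=b$ and $j=d-b$.
\end{prop}
\begin{proof}
Fix a volume element of $A$ and let $\xi(X)\in\bigwedge^4\Lambda$ be its image under
$X$. Consider the triples $(X,z,y)$ with $\xi(X)\wedge z\ne0$ and $y\ne0$. Their
complement has codimension at least two in the normal variety
$\Hom(A,\Lambda)\times\hGr\times A$, so it can be ignored. To such a triple we attach
\[
W=X(A),\quad \Pi=W\oplus\bC z,\quad \xi=\xi(X),\quad \bar w=Xy \bmod z .
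\]
The map $(X,z,y)\mapsto(\Pi,z,\bar w,\xi)$ is a principal $SL(A)$-bundle over the set
of quadruples with $\xi\in\bigwedge^4\Pi$, $\xi\wedge z\neq0$ and $\bar w\ne 0$. So an
invariant $f$ of degrees $4d+e$, $a$, $e$ in $X,z,y$ is the same thing as a regular
function on this set of degrees $a,e,d$ in $z,\bar w,\xi$.

\emph{The first degree condition.} For $0\ne\eta\in\bigwedge^5\Pi$ put
\[
\hat f=\Bigl(\frac{\xi\wedge z}{\eta}\Bigr)^{b-d}f .
\]
This function has degrees $r,e,i,j$ in $z,\bar w,\xi,\eta$. Thus $f\mapsto\hat f$
identifies the invariants with the sections of $\cO(rH+eh)\T\pi^*\cO_\cB(i,j)$ outside
the divisor $\{z\in W\}$.

Replacing $X$ by $X+z\T\phi$ changes none of $\Pi$, $z$, $\bar w$, $\xi\wedge z$.
Moreover, $\phi\mapsto\xi(X+z\T\phi)$ is an affine isomorphism from $A^*$ onto the
affine hyperplane $\{\xi\wedge z=\mathrm{const}\}$ in $\bigwedge^4\Pi$. As a function
of $\xi$, the section $\hat f$ is homogeneous of degree $b$, and on this hyperplane it
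is a constant multiple of $f$. Hence it is a polynomial in $\xi$ if and only if $f$ has
degree at most $b$ in $\phi$. So $\deg_1f\le b$ if and only if $\hat f$ is regular on
all of $\cP$.

\emph{The second degree condition.} It remains to prove that for $f\ne0$
\begin{equation}\label{ordS}
\ord_\Sigma\hat f=d+e-\deg_2f .
\end{equation}
Write $f=\check f(\xi,w,z)$, where $w=Xy\in W$. The pairs $(\xi,w)$ with $w\neq0$ form
a single $GL(\Lambda)$-orbit, so the projection $(\xi,w)\mapsto w$ is smooth. The
subvariety $\Sigma$ corresponds to the preimage of $\hGr\setminus0$. Its normal space
at a point with $w=z'$ is therefore $\Lambda/T_{z'}\hGr$.

Take general $X,z,y,z',\phi$, normalized by $\phi(y)=1$. Let $X'$ be the map that
agrees with $X$ on $\ker\phi$ and sends $y$ to $z'$. Then
$\xi(X+tz'\T\phi)=\xi(X)+t\,\xi(X')$, and by homogeneity
\[
f(X+tz'\T\phi,z,y)=t^{d+e}\,
\check f\bigl(\xi(X')+t^{-1}\xi(X),\ z'+t^{-1}Xy,\ z\bigr).
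\]
At $t=\infty$ the curve on the right passes through a general point of $\Sigma$. Its
normal direction there is the class of $Xy$. This vector can be chosen independently of
$X'$ and $z$, so the direction is general as well. Hence the order of $\check f$ in
$t^{-1}$ on this curve is $\ord_\Sigma\hat f$, which proves \eqref{ordS}.
\end{proof}

\subsection{The general fiber}
For $x\in\bC^5$ let $q_x(w)=x\wedge w\wedge w\in\bigwedge^5\bC^5=\bC$ be the Pl\"ucker
quadric. We fix a general flag $(W,\Pi)$. It has the following properties.
\begin{enumerate}
\item\label{g1} $C=\Gr\cap\bP(\Pi)$ is a smooth irreducible curve of degree $5$ and
genus $1$ spanning $\bP(\Pi)$. It meets $\bP(W)$ in five distinct points
$p_1,\dots,p_5$.
\item\label{g2} No quadric $q_x$ with $x\ne0$ vanishes on $\Pi$.
\item\label{g3} $\Pi\not\subset\ell\wedge\bC^5$ for every two-dimensional subspace
$\ell\subset\bC^5$.
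\end{enumerate}
Property \eqref{g1} follows from Bertini's theorem and adjunction, since $\Gr$ has
dimension $6$, degree $5$ and canonical bundle $\cO(-5)$. For \eqref{g2}, the form
$q_x$ has rank $6$, so its maximal isotropic subspaces have dimension $7$ and depend on
three parameters. The subspaces $\Pi$ violating \eqref{g2} thus depend on at most
$4+3+10$ parameters. Since $\dim\ell\wedge\bC^5=7$, those violating \eqref{g3} depend
on at most $6+10$ parameters. Both numbers are less than $25=\dim\Gr(5,10)$.

The fiber $Y_0=\pi^{-1}(W,\Pi)$ is a $\bP^3$-bundle over $C$. Its fiber over $z$ is
the space of lines in $\bP(\Pi)$ through $z$. Sending $(z,z')$ to the secant line, or
to the tangent line if $z'=z$, we get a map $C\times C\to Y_0$. Over a fixed $z$ it is
given by the complete linear system $|H-z|$ of degree $4$. So the map is a closed
embedding. We denote its image by $S$. It meets every fiber $\bP^3$ in a non-degenerate
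elliptic quartic.

The fiber of $\Sigma$ is the disjoint union of the five curves
$C\times\{p_i\}\subset S$.

\begin{dfn}
$Y$ is the blow-up of $Y_0$ along these five curves, and $E$ is the sum of the five
exceptional divisors.
\end{dfn}

\begin{cor}\label{YPQP}
If $\dim J_{a,b,c,d,e}$ is PQP, then for a very general flag $(W,\Pi)$ the function
$(r,e,m)\mapsto h^0(Y,rH+eh-mE)$ is PQP.
\end{cor}
\begin{proof}
Consider the coherent sheaves $\cE_{r,e,m}=\pi_*(\cO(rH+eh)\T\cI^{(m)})$ on $\cB$.
Over a dense open subset of $\cB$ both $\cP$ and $\Sigma$ are smooth, and the blow-up
of $\Sigma$ is a smooth family with fibers $Y$. There are countably many triples
$(r,e,m)$. So for a very general flag the generic rank of $\cE_{r,e,m}$ equals
$h^0(Y,rH+eh-mE)$ for all of them.

The substitution $(a,b,c,d,e)\mapsto(r,e,m,i,j)$ of Proposition \ref{sections} is an
automorphism of $\bZ^5$. Hence
\[
\psi(r,e,m,n)=h^0\bigl(\cB,\cE_{r,e,m}\T\cO_\cB(n,n)\bigr)
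\]
is PQP. The bundle $\cO_\cB(1,1)$ is ample. So for fixed $(r,e,m)$ and large $n$ the
function $\psi$ is a polynomial in $n$. Its coefficient at $n^{\dim\cB}$ is the rank of
$\cE_{r,e,m}$ multiplied by a fixed positive constant.

Take an arrangement and an integer $N$ for $\psi$. For $n$ large and divisible by $N$,
the face and the coset containing $(r,e,m,n)$ are determined by the class of $(r,e,m)$
modulo $N$ and by its position with respect to the hyperplanes whose equations do not
involve $n$. Extracting the coefficient at $n^{\dim\cB}$ from the corresponding
polynomials proves the corollary.
\end{proof}

\section{The volume function}
In this section we show that the conclusion of Corollary \ref{YPQP} is false. We
identify $S=C\times C$ with its strict transform in $Y$.

\subsection{Equations of the surface}
Let $\cK\subset\bC^5\T\cO_C$ be the restriction of the tautological bundle of $\Gr$. It
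has rank $2$ and $c_1(\cK)=-H$, so its degree is $-5$. We keep the same notation for
its pull-backs.

\begin{lem}\label{stable}
The bundle $\cK$ is semistable.
\end{lem}
\begin{proof}
Otherwise $\cK$ has a line subbundle of degree at least $-2$. The dual of this
subbundle has at most two independent sections. So the subbundle lies in $\ell\T\cO_C$
for some two-dimensional $\ell\subset\bC^5$. Then $z\in\ell\wedge\bC^5$ for all
$z\in C$, which contradicts \eqref{g1} and \eqref{g3}.
\end{proof}

\begin{lem}\label{zero}
The surface $S\subset Y$ is the zero scheme of a section of $\cK^*(2h-E)$.
\end{lem}
\begin{proof}
If $x$ lies in the fiber $\cK_z$, then $x\wedge z=0$, so $q_x$ descends to a quadratic
form on $\Pi/\bC z$. This defines a section of $\cK^*(2h)$ on $Y_0$ vanishing on $S$.
By \eqref{g2}, on each fiber $\bP^3$ it consists of two linearly independent quadrics
containing a non-degenerate irreducible quartic curve. Such quadrics are irreducible,
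and by B\'ezout's theorem they cut out the quartic as a scheme. Hence the zero scheme
of the section is $S$.

Near a point of $C\times\{p_i\}$ choose local coordinates on $Y_0$ in which the section
is $(x_1,x_2)$ and the curve is $x_1=x_2=x_3=0$. On the blow-up we divide $x_1$ and
$x_2$ by an equation of $E$. The resulting functions generate the ideal of the strict
transform of $S$.
\end{proof}

Let $\widehat Y$ be the blow-up of $Y$ along $S$, with exceptional divisor $F$. Put
\[
\Theta=\tfrac12H+2h-E .
\]

\begin{lem}\label{theta}
$1)$. On $Y$ one has $\Theta^2=[S]$ numerically.\\
$2)$. On $\widehat Y$ the class $\Theta-F$ is nef and $(\Theta-F)^2=0$ numerically.\\
$3)$. $\Theta\cdot\Gamma\ge0$ for every irreducible curve $\Gamma\subset Y$ not
contained in $S$.
\end{lem}
\begin{proof}
Since $H$ and $\cK$ come from a curve, $H^2=0$ and $c_2(\cK)=0$. By Lemma \ref{zero},
\[
[S]=c_2(\cK^*(2h-E))=(2h-E)^2+H(2h-E)=\Theta^2 .
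\]
The same lemma gives a surjection $\cK\to\cO(Q)$ on $\widehat Y$, where $Q=2h-E-F$. Its
kernel is a line bundle of class $-H-Q$. Hence $Q(Q+H)=0$, that is,
$(Q+\frac12H)^2=0$. In characteristic zero the pull-back of the semistable bundle $\cK$
to any smooth curve is semistable (see \cite[Section 6.4]{L}). So on any curve the
degree of $Q$ is at least the degree of $-\frac12H$. This proves $2)$. Part $3)$
follows by applying $2)$ to the strict transform of $\Gamma$, which is not contained
in $F$.
\end{proof}

\subsection{An arc of nef classes}
Let $F_1=\{pt\}\times C$, $F_2=C\times\{pt\}$, and let $\Delta$ be the diagonal of
$C\times C$. These classes have square zero and pairwise intersection numbers one. The
map $\bC z'\to\Pi/\bC z$ vanishes to first order along $\Delta$. Therefore
\[
H|_S\equiv5F_1,\qquad h|_S\equiv5F_2-\Delta,\qquad E|_S\equiv5F_2 .
\]
For $D=rH+eh-mE$ put
\[
u=D|_S\cdot F_2=5r-e,\qquad v=D|_S\cdot F_1=4e-5m .
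\]
For two such classes a direct computation gives
\begin{equation}\label{form}
D\cdot D'\cdot S=uv'+u'v-2ee' .
\end{equation}
The class $\Theta$ has $(u,v,e)=(\frac12,3,2)$. For real $s\in[\frac32,\frac53]$ let
\[
D_s=\frac{1+s^{-1}}{5}\,H+h-\frac{4-s}{5}\,E
\]
be the class with $(u,v,e)=(s^{-1},s,1)$. By \eqref{form},
\begin{equation}\label{numbers}
D_s^2\cdot S=0,\qquad D_s\cdot\Theta\cdot S=\frac3s+\frac s2-4<0,\qquad
\Theta^2\cdot S=-5 .
\end{equation}

\begin{lem}\label{nef}
The classes $D_s$ are nef on $Y$.
\end{lem}
\begin{proof}
The restriction of $D_s$ to the abelian surface $S$ has square zero and positive degree
with respect to the ample class $F_1+F_2$. Hence it is nef (see
\cite[Section 1.5.B]{L}). To treat the curves not contained in $S$, write
\[
D_s=\frac{4-s}{5}\,\Theta+\frac{2s-3}{5}\,(H+h)+\frac{4+2s^{-1}-3s}{10}\,H .
\]
All three coefficients are non-negative for $s\in[\frac32,\frac53]$. The class $H$ is
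nef. So is $H+h$, because it is generated by the coordinates of
$z\wedge\bar w\in\bigwedge^2\Pi$. It remains to apply part $3)$ of Lemma \ref{theta}.
\end{proof}

\begin{prop}\label{nonpoly}
The volume function on $\bR H\oplus\bR h\oplus\bR E$ is not a polynomial in any
neighborhood of any of the classes $D_s$.
\end{prop}
\begin{proof}
This space contains ample classes, for example $2H+h-\varepsilon E$ for small
$\varepsilon>0$. By Lemma \ref{nef}, every neighborhood of $D_s$ contains a non-empty
open set of ample classes. If the volume were a polynomial on such a neighborhood, it
would thus be equal to $D^4$ on all of it.

Let $\tau>0$. On $\widehat Y$ the class $D_s+\tau\Theta$ is the sum of the nef class
$D_s+\tau(\Theta-F)$ and the effective class $\tau F$. By part $2)$ of Lemma
\ref{theta},
\[
\vol(D_s+\tau\Theta)\ge\bigl(D_s+\tau(\Theta-F)\bigr)^4=D_s^4+4\tau D_s^3\Theta .
\]
On the other hand, by part $1)$ of Lemma \ref{theta} and \eqref{numbers},
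\begin{align*}
(D_s+\tau\Theta)^4
&=D_s^4+4\tau D_s^3\Theta+6\tau^2D_s^2S+4\tau^3D_s\Theta S+\tau^4\Theta^2S\\
&<D_s^4+4\tau D_s^3\Theta .
\end{align*}
So $\vol(D)>D^4$ for $D=D_s+\tau\Theta$ and every $\tau>0$.
\end{proof}

\begin{cor}\label{notPQP}
The function $(r,e,m)\mapsto h^0(Y,rH+eh-mE)$ is not PQP.
\end{cor}
\begin{proof}
The classes $D_s$ give infinitely many points of the smooth conic $uv=e^2$. A linear
hyperplane contains at most two of them. Hence Proposition \ref{nonpoly} contradicts
the conclusion of Lemma \ref{volpoly}.
\end{proof}

\section{Graded characters, finite generation and the BW-type theorem}
\subsection{The $q$-characters}
\begin{proof}[Proof of Theorem \ref{th3}]
If the graded multiplicities were PQP, then by Corollaries \ref{JPQP} and \ref{YPQP}
the function $h^0(Y,rH+eh-mE)$ would be PQP for a very general flag. This contradicts
Corollary \ref{notPQP}.
\end{proof}

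Let $n(a,b,c,\nu,k)$ be the multiplicity of the weight $\nu$ in the degree $k$ part of
$V_{a\om_4+b\om_5}*V_{c\om_5}$. We set it to zero if one of $a,b,c$ is negative.

\begin{cor}\label{weights}
The function $n$ is not PQP.
\end{cor}
\begin{proof}
For dominant $\ka$ the Weyl character formula gives
\[
N^\ka_{\la,\mu}(k)=\sum_w(-1)^{\ell(w)}n(a,b,c,\ka+\rho-w\rho,k),
\]
where $w$ runs over the Weyl group and $\rho=\sum\om_i$. So the claim follows from
Theorem \ref{th3}.
\end{proof}

\subsection{Finite generation}
\begin{proof}[Proof of Theorem \ref{th1}]
Let $\bA'=\bigoplus_{a,b,c\ge0}(V_{a\om_4+b\om_5}*V_{c\om_5})^*$. These pairs of
weights form a face of the cone of dominant pairs, so $\bA'$ is a quotient of $\bA$.
Pulling back from $G/P\times G/P$ to $\Fl\times\Fl$ preserves the order along the
diagonal. So for $P\subset P_{4,5}$ the algebra $\bA'$ is also a quotient of the Cox
ring of the blow-up of $G/P\times G/P$. It suffices to prove that $\bA'$ is not
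finitely generated.

The algebra $\bA'$ is graded by $(a,b,c,\nu,k)$, and its part with $a=b=c=0$ is $\bC$.
Suppose it is finitely generated. Then it is a graded quotient of a polynomial ring in
finitely many variables, each with $a+b+c>0$. The Hilbert function of this ring is PQP
by Proposition \ref{sum}. A finite graded free resolution expresses the Hilbert
function of $\bA'$ as a finite integral combination of its shifts. This contradicts
Corollary \ref{weights}.
\end{proof}

\subsection{The BW-type theorem}
\begin{proof}[Proof of Theorem \ref{th2}]
By Corollary \ref{weights}, it suffices to show that the multiplicity of a character of
$T\times\bC^*$ in $\chi(Z,\cL_1^a\T\cL_2^b\T\cL_3^c)$ is a PQP function of this
character and of $(a,b,c)$.

Choose a very ample equivariant line bundle $\cM_0$ such that the bundles
$\cM_i=\cM_0\T\cL_i$, $i=1,2,3$, are very ample too. These four bundles embed $Z$
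equivariantly into a product $\bP$ of four projective spaces, and
$\cL_1^a\T\cL_2^b\T\cL_3^c$ is the restriction of $\cO(-a-b-c,a,b,c)$. The sheaf
$\cO_Z$ has a finite equivariant resolution by sums of line bundles on $\bP$ twisted
by characters. So it is enough to treat $\chi(\bP,\cO(n_0,n_1,n_2,n_3))$.

The cohomology of $\cO(n_i)$ on a projective space has a weight basis consisting of the
Laurent monomials of degree $n_i$ whose exponents are all non-negative (for $H^0$) or
all negative (for the top cohomology). By the K\"unneth formula, the multiplicity in
question is a signed sum of sixteen functions of the form considered in Proposition
\ref{sum}. Hence it is PQP.
\end{proof}

\end{document}
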